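\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\src}{\mathtt{r}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\din}{\partial^{\mathrm{in}}}

\begin{document}
\title{Throughput-Optimal Broadcast in Time-Varying Wireless DAGs:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study broadcasting over a wireless directed acyclic graph (DAG) whose links switch ON and OFF. Sinha, Tassiulas and Modiano gave a formula for its broadcast capacity and stated that a Max-Weight policy $\pi^*$ attains it under every stationary ergodic connectivity process. We give a short proof of the formula in that generality. We also give a short proof that $\pi^*$ is throughput-optimal under the independence assumption that the original argument tacitly uses. This proof rests on one sample-path inequality and needs neither a randomized comparison policy nor a negative drift. Without the independence assumption the statement about $\pi^*$ is false, as a four-node network with periodic links shows. The same inequality yields a repair: if its weights are recomputed only $O(\sqrt T)$ times in $T$ slots, the policy is optimal under every stationary ergodic process. All positive results need only a finite mean for the arrivals, and they hold at the capacity itself.
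\end{abstract}

\section{Introduction}
In the \emph{broadcast problem}, packets arriving at a source must be delivered to every node of a network. In a wireless network the controller must also avoid interference and cope with links that come and go. A policy is \emph{throughput-optimal} if it sustains every arrival rate below the capacity.

Several works treat this problem on acyclic networks. The authors of \cite{zhang} show, in a static fluid model, that the in-flows of single nodes determine the capacity, and they give an algorithm with per-neighbour queues. The authors of \cite{static} introduce a policy for static wireless DAGs that applies the back-pressure idea \cite{te} to packet deficits. Sinha, Tassiulas and Modiano \cite{stm} extend this policy, called $\pi^*$, to time-varying networks. A later and different policy \cite{umw} handles general topologies by computing minimum-weight spanning trees.

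The main result of \cite{stm}, its Theorem 4.1, states that $\pi^*$ is throughput-optimal. The capacity formula, its Theorem 3.1, is deduced from the same argument. That argument follows \cite{static}, and we know of no simpler one. It decomposes an optimal schedule by Carath\'eodory's theorem, and thins it so that the service rates increase strictly along a topological order. Comparison with this randomized policy gives a negative Lyapunov drift and strong stability. An external theorem then converts strong stability into rate stability.

In this paper we remove these steps by measuring the progress of every node \emph{relative to the source}. The same weights then multiply both arrivals and service in the drift. So it is enough to compare $\pi^*$ with an optimal schedule from which the links of negative weight are deleted. The resulting inequality also shows where independence is needed. Our contributions are as follows.
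\begin{itemize}
\item We prove the capacity formula for every stationary ergodic process, with no Lyapunov function (Theorem \ref{cap}).
\item We give a short proof that $\pi^*$ is throughput-optimal when the configurations are i.i.d.\ over slots, with any correlation between links (Theorem \ref{main}).
\item We show that Theorem 4.1 of \cite{stm} cannot be proved as printed, because it is false for general stationary ergodic processes (Proposition \ref{counter}).
\item We recover its conclusion for all such processes by changing only the times at which $\pi^*$ recomputes its weights (Theorem \ref{slow}).
\end{itemize}

The policy, the Lyapunov function, the regrouping of its drift into weights and the path bound \eqref{path} come from \cite{static,stm}. That a merely bounded drift gives rate stability, by sampling at sparse times, is in Neely \cite[Theorem 3]{neely}. Our proof of the capacity formula combines the topological induction of \cite{zhang} with the classical last-emptying argument \cite{loynes}. Freezing weights over frames and analysing Max-Weight rules along sample paths are also established techniques; see \cite{frames} and \cite{cone}. None of these results is used as a black box. We rely only on textbook probability \cite{durrett}.

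Section \ref{model} sets up the model and Section \ref{capsec} determines the capacity. Section \ref{policy} contains the short proof and the counterexample. Section \ref{slowsec} gives the repaired policy, and Section \ref{concl} concludes.

\section{Network Model}\label{model}
We use the model of \cite{stm}. The network is a DAG $(V,E)$ with $n$ nodes, all reachable from the source $\src$. An activated link $(i,j)$ carries up to $c_{ij}\in\mathbb N$ packets per slot. The network starts empty, and $A(t)$ packets arrive at $\src$ during slot $t=0,1,\dots$. The arrivals are i.i.d.\ with finite mean $\lambda$. Let $R_i(t)$ be the number of distinct packets at node $i$ at the start of slot $t$. Then $R_i(t)$ is non-decreasing in $t$, $R_i(t)\le R_\src(t)$, and $R_\src(t)/t\to\lambda$ w.p.~1.

\subsection{Notation}
The index $j$ always ranges over $V\setminus\{\src\}$, and $\din(j)$ is the set of in-neighbours of $j$. For $\bm\beta\in[0,1]^E$, the rate that $\bm\beta$ offers to $j$ is
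\[
\bm u_j\cdot\bm\beta=\sum_{i\in\din(j)}c_{ij}\beta_{ij}.
\]
It is at most $C=\max_j\sum_{i\in\din(j)}c_{ij}$. We write $x^+=\max\{x,0\}$. For a sequence $f$ and a set $F$ of slots, we write $f(F)=\sum_{t\in F}f(t)$.

\subsection{Time-varying Connectivity}
The configuration $\sigma(t)\in\Xi$ is the set of links that are ON in slot $t$. The process $\sigma(t)$ is stationary, ergodic and independent of the arrivals, with marginal $p(\sigma)>0$. In configuration $\sigma$ the controller picks an activation from a non-empty set $\mathcal M_\sigma\subseteq\{0,1\}^E$ of vectors supported on $\sigma$. Deactivating links preserves feasibility; the thinning step of \cite{stm} uses this too. Under \emph{primary interference}, $\mathcal M_\sigma$ consists of the matchings of ON links. If $\bm s(t)$ is activated in slot $t$, we put $\mu_j(t)=\bm u_j\cdot\bm s(t)$.

\section{Characterization of Broadcast Capacity}\label{capsec}
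A policy chooses the activations and the packets sent over the active links. It may use any information, including the future.

\begin{definition}
A policy \emph{has rate $\lambda$} if $R_j(T)/T\to\lambda$ w.p.~1 for all $j$, where $\lambda$ is the arrival rate. The \emph{broadcast capacity} $\lambda^*$ is the supremum of the $\lambda$ for which some policy has rate $\lambda$.
\end{definition}

Since $R_j\le R_\src$, this agrees with the definition by lower limits in \cite{stm}. Let
\begin{equation}\label{Lambda}
\Lambda=\max_{\bm\beta_\sigma\in\conv(\mathcal M_\sigma),\,\sigma\in\Xi}\ \min_j\ \bm u_j\cdot\sum_{\sigma}p(\sigma)\bm\beta_\sigma .
\end{equation}
Fix a maximizer $(\bm\beta^*_\sigma)$ and put $\nu_j(t)=\bm u_j\cdot\bm\beta^*_{\sigma(t)}$. Its mean $\bar\nu_j$ is at least $\Lambda$.

\subsection{The Upper Bound}
Take any policy and a large $T$. Suppose that $\sigma$ occurs in $T_\sigma$ of the first $T$ slots, and let $\bm\beta_\sigma\in\conv(\mathcal M_\sigma)$ be the average activation in those slots. A node receives no more than it is offered, so
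\[
\min_j\frac{R_j(T)}T\le\min_j\bm u_j\cdot\sum_\sigma\frac{T_\sigma}T\bm\beta_\sigma
\le\Lambda+C\sum_\sigma\Big|\frac{T_\sigma}T-p(\sigma)\Big| .
\]
The last sum tends to $0$ w.p.~1 by ergodicity. Hence $\lambda^*\le\Lambda$.

\subsection{Achievability}
From now on packets are forwarded as in \cite{static,stm}. Node $i$ holds the packets $1,\dots,R_i(t)$. The \emph{deficit}
\[
X_j(t)=\min_{i\in\din(j)}R_i(t)-R_j(t)
\]
counts the packets that $j$ lacks and all its in-neighbours hold. These can be split in any way among the active links into $j$, and $j$ takes as many as it can, in order:
\begin{equation}\label{dyn}
R_j(t+1)=R_j(t)+\min\{X_j(t),\mu_j(t)\}.
\end{equation}
This rule keeps $X_j(t)\ge0$.

Let $\lambda\le\Lambda$. At each occurrence of $\sigma$, draw a fresh random activation from a fixed law on $\mathcal M_\sigma$ with mean $\bm\beta^*_\sigma$. By ergodicity and the strong law, $\sum_{t<T}\mu_j(t)=\bar\nu_jT+o(T)$ w.p.~1.

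Suppose that $R_i(t)=\lambda t+o(t)$ for all $i\in\din(j)$. Let $\tau<T$ be the last slot with $X_j(\tau)\le\mu_j(\tau)$; it exists because $X_j(0)=0$. By \eqref{dyn},
\[
R_j(T)=\min_{i\in\din(j)}R_i(\tau)+\sum_{\tau<t<T}\mu_j(t)=\lambda\tau+\bar\nu_j(T-\tau)+o(T)\ge\lambda T+o(T).
\]
Here we used that $e(t)=o(t)$ implies $\max_{t\le T}|e(t)|=o(T)$. As $R_j\le R_\src$, we get $R_j(T)/T\to\lambda$. Induction along a topological order covers all nodes, and we have proved the following.

\begin{framed}
\begin{theorem}\label{cap}
For every stationary ergodic configuration process, the broadcast capacity of a wireless DAG is $\lambda^*=\Lambda$.
\end{theorem}
\end{framed}

\section{Throughput-Optimality of the Broadcast Policy $\pi^*$}\label{policy}
The schedule just used depends on $p$. The policy $\pi^*$ needs no statistics.

\subsection{The Policy}
The \emph{parent} $i^*_t(j)$ of $j$ is the in-neighbour $i$ with the least $R_i(t)$. The \emph{weight} of $j$ is its deficit minus the deficits of its children:
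\begin{equation}\label{weight}
W_j(t)=X_j(t)-\sum_{k:\,i^*_t(k)=j}X_k(t).
\end{equation}

\begin{framed}
\noindent\textbf{Policy $\pi^*$} \cite[Algorithm 1]{stm}. In slot $t$, activate a vector $\bm s\in\mathcal M_{\sigma(t)}$ that maximizes $\sum_jW_j(t)\,\bm u_j\cdot\bm s$, and forward packets by \eqref{dyn}.
\end{framed}

Ties between parents and between activations are broken by fixed orderings. Let $L(t)=\sum_jX_j(t)^2$. Following parents from $j$ leads to $\src$, because the graph is acyclic. The deficits on this path add up to $R_\src(t)-R_j(t)$, so
\begin{equation}\label{path}
0\le R_\src(t)-R_j(t)\le\sqrt{nL(t)} .
\end{equation}

\subsection{The Short Proof}
Let $\xi_j(t)=A(t)-\nu_j(t)$. This process does not depend on the policy, and its mean is at most $\lambda-\lambda^*$. We state the key inequality for an interval $F$ of slots, so that Section \ref{slowsec} can reuse it. For $\pi^*$, take $F=\{t\}$.

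\begin{framed}
\begin{lemma}\label{drift}
Suppose that in every slot of $F=\{t,\dots,t'-1\}$ the policy acts as $\pi^*$ does, using the weights $W_j(t)$. Put $b=A(F)+C|F|$. Then, on every sample path,
\[
L(t')-L(t)\le2\sum_jW_j(t)^+\,\xi_j(F)+3nb^2 .
\]
\end{lemma}
\end{framed}

\begin{proof}
Write $X_j$, $W_j$, $i^*(j)$ for the values at time $t$. Collecting coefficients in \eqref{weight} gives
\begin{equation}\label{parts}
\sum_jX_j\,(z_j-z_{i^*(j)})=\sum_jW_jz_j\qquad\text{for all }\bm z\in\mathbb R^V\text{ with }z_\src=0 .
\end{equation}
Let $D_i=R_i(t')-R_i(t)\in[0,b]$. Since $i^*(j)$ is an in-neighbour of $j$, we have $0\le X_j(t')\le X_j+D_{i^*(j)}-D_j$. Square, sum over $j$, and apply \eqref{parts} with $z_i=A(F)-D_i$:
\[
L(t')-L(t)\le2\sum_jW_j\big(A(F)-D_j\big)+nb^2 .
\]
The unused service $\mu_j(F)-D_j$ lies in $[0,b]$. If $X_j\ge b$ it is zero, because the packets available at time $t$ last throughout $F$. Otherwise $W_j\le X_j<b$. In both cases $W_j(\mu_j(F)-D_j)\le b^2$, so
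\[
L(t')-L(t)\le2\sum_jW_j\big(A(F)-\mu_j(F)\big)+3nb^2 .
\]
For $\tau\in F$, delete from $\bm\beta^*_{\sigma(\tau)}$ all links into nodes of negative weight. The result still lies in $\conv(\mathcal M_{\sigma(\tau)})$, so the maximizing activation does at least as well:
\[
\sum_jW_j\,\mu_j(\tau)\ge\sum_jW_j^+\,\nu_j(\tau).
\]
Sum over $\tau\in F$ and use $W_jA(F)\le W_j^+A(F)$.
\end{proof}

\begin{framed}
\begin{theorem}\label{main}
If the configurations $\sigma(t)$ are i.i.d.\ over slots, then $\pi^*$ has rate $\lambda$ for every $\lambda\le\lambda^*$. In particular, $\pi^*$ is throughput-optimal.
\end{theorem}
\end{framed}

\begin{proof}
Assume $\E A(t)^2<\infty$, as the proof in \cite{stm} does; Appendix \ref{app-mean} removes this assumption. The factor $W_j(t)^+\le R_\src(t)$ is integrable and is determined by the slots before $t$. It is therefore independent of $\xi_j(t)$, whose mean is at most $0$. Taking expectations in Lemma \ref{drift} and summing over $t<T$ gives
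\[
\E L(T)\le BT,\qquad B=3n\,\E(A(0)+C)^2 .
\]
Thus $\sum_{k\ge1}L(k^2)/k^4$ has finite mean, and its terms tend to $0$ w.p.~1. By \eqref{path}, $R_j(k^2)/k^2\to\lambda$. Since $R_j$ is non-decreasing and $(k+1)^2/k^2\to1$, we conclude that $R_j(T)/T\to\lambda$.
\end{proof}

The strong stability obtained along the way in \cite{stm} is not lost. In \eqref{parts}, let $\bm z$ be the indicator of a node $k\ne\src$ and its descendants in the tree of parents. This gives $X_k\le\sum_jW_j^+$. For $\lambda<\lambda^*$ and $B<\infty$, the same expectation of Lemma \ref{drift} then yields
\[
\frac1T\sum_{t<T}\E\max_jX_j(t)\le\frac{B}{2(\lambda^*-\lambda)} .
\]

\subsection{A Counterexample with Ergodic Connectivity}
In the proof of Lemma 5 of \cite{stm}, the drift bound is averaged over $\sigma(t)$ with the law $p$ while the weights are held fixed. This presumes that $\sigma(t)$ has law $p$ given the current packet counts. The proof just given needs no more than that, so it applies whenever that step is justified.

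For a process with memory the presumption can fail, and the failure matters. When a node changes parent, its entire deficit moves from one weight to another. These jumps can stay synchronized with the configurations forever.

\begin{framed}
\begin{proposition}\label{counter}
There is a four-node DAG with primary interference, a stationary ergodic configuration process and arrivals $A(t)\equiv1$ with the following properties. The capacity is $\lambda^*\ge126/125$. Under $\pi^*$, with positive probability, some node receives packets at rate $117/125$. This holds however ties are broken.
\end{proposition}
\end{framed}
\begin{proof}
See Appendix \ref{app-counter}.
\end{proof}

Thus Lemma 5 and Theorem 4.1 of \cite{stm} do not hold under the hypotheses stated there.

\section{Throughput-Optimal Broadcasting with Infrequent Weight Updates}\label{slowsec}
The synchronization disappears if the weights stay fixed long enough for the configurations to average out. Choose deterministic times $0=t_0<t_1<\cdots$, and let $F_k=\{t_k,\dots,t_{k+1}-1\}$. Run $\pi^*$ with the weights $W_j(t_k)$ throughout $F_k$. The activation is still chosen in each slot from $\mathcal M_{\sigma(t)}$, and forwarding still follows \eqref{dyn}. The choice $t_k=k$ is $\pi^*$ itself. Summing Lemma \ref{drift} over the frames gives the following criterion.

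\begin{framed}
\begin{lemma}\label{crit}
Let $S_j(K)=\sum_{k<K}W_j(t_k)^+\,\xi_j(F_k)$. If $t_{k+1}/t_k\to1$ and $\limsup_KS_j(K)/t_K^2\le0$ w.p.~1 for every $j$, then the policy has rate $\lambda$.
\end{lemma}
\end{framed}
\begin{proof}
See Appendix \ref{app-crit}.
\end{proof}

Let $\hat\pi$ be the policy whose update times are $0$ and, for each $l\ge0$, the multiples of $2^l$ in $[4^l,4^{l+1})$. It makes $O(\sqrt T)$ updates in $T$ slots. Like $\pi^*$, it delivers packets in order and uses no statistics.

\begin{framed}
\begin{theorem}\label{slow}
For every stationary ergodic configuration process and every $\lambda\le\lambda^*$, the policy $\hat\pi$ has rate $\lambda$.
\end{theorem}
\end{framed}
\begin{proof}
See Appendix \ref{app-slow}.
\end{proof}

The policy $\hat\pi$ differs from the policy with randomly outdated information in Section 5 of \cite{stm}, about which we make no claim.

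\section{Conclusion}\label{concl}
We derived the broadcast capacity of a time-varying wireless DAG from a single-queue argument, and the optimality of $\pi^*$ under i.i.d.\ connectivity from one sample-path inequality. Under general stationary ergodic connectivity $\pi^*$ can lose throughput, and the same inequality shows that slower weight updates remove the loss. It would be interesting to know which processes with memory keep the unmodified policy optimal. Markov chains whose transition probabilities are all positive are a natural first case.

\section{Appendix}

\subsection{Proof of Proposition \ref{counter}}\label{app-counter}
The nodes are $\mathtt{r,a,b,d}$. The five links and their capacities are
\[
c_{\mathtt{ra}}=c_{\mathtt{rb}}=c_{\mathtt{bd}}=60,\qquad c_{\mathtt{ad}}=57,\qquad c_{\mathtt{rd}}=80 .
\]
The configuration in slot $t$ is a function of the phase $\tau=(t+\theta)\bmod125$, where $\theta$ is uniform on $\{0,\dots,124\}$. Such a process is stationary and ergodic. All links are OFF, except for the following:
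\[
\begin{array}{c|cccccc}
\tau&118&119&120&121&122&123\\\hline
\text{ON}&\mathtt{ra}&\mathtt{ra},\mathtt{rd}&\mathtt{rb}&\mathtt{rb},\mathtt{bd}&\mathtt{rb}&\mathtt{ra},\mathtt{ad}
\end{array}
\]
Links that are ON together share a node, so at most one link is active in any slot.

\paragraph{Part (a): the capacity.}
Use $\mathtt{ra}$ in phases $118$ and $123$, and $\mathtt{rb}$ in phases $120$ and $122$. In phases $119$ and $121$, give the fraction $9/10$ to the link into $\mathtt d$ and $1/10$ to the other link. Per period, $\mathtt a$ and $\mathtt b$ are each offered $60+60+6=126$ packets, and $\mathtt d$ is offered $72+54=126$. By Theorem \ref{cap}, $\lambda^*\ge126/125>1=\lambda$.

\paragraph{Part (b): the trajectory of $\pi^*$.}
Suppose that $\theta=0$, an event of probability $1/125$. In slot $t=125k+\tau$ we have $R_\src=125k+\tau$. Write
\[
(R_{\mathtt a},R_{\mathtt b},R_{\mathtt d})=(120k,\,120k,\,117k)+\bm\rho .
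\]
We always have $W_{\mathtt d}=X_{\mathtt d}$. For $v\in\{\mathtt a,\mathtt b\}$, the weight $W_v$ is $X_v-X_{\mathtt d}$ if $v$ is the parent of $\mathtt d$, and $X_v$ otherwise.

Let $k\ge1$, and suppose that $\bm\rho=(-1,0,0)$ in phase $118$. The table gives the state at the start of each of the six slots. Its last column lists the scores $c_{ij}W_j$ of the ON links, the larger first.
\[
{\small
\begin{array}{c|c|c|l|l|l}
\tau&\bm\rho&i^*(\mathtt d)&X_{\mathtt a}\text{ or }X_{\mathtt b}&X_{\mathtt d}&\text{scores}\\\hline
118&(-1,0,0)&\mathtt a&X_{\mathtt a}=5k+119&3k-1&\mathtt{ra}\colon 60(2k+120)\\
119&(59,0,0)&\mathtt b&X_{\mathtt a}=5k+60&3k&\mathtt{ra}\colon 60(5k+60),\quad\mathtt{rd}\colon 80(3k)\\
120&(119,0,0)&\mathtt b&X_{\mathtt b}=5k+120&3k&\mathtt{rb}\colon 60(2k+120)\\
121&(119,60,0)&\mathtt b&X_{\mathtt b}=5k+61&3k+60&\mathtt{bd}\colon 60(3k+60),\quad\mathtt{rb}\colon 60(2k+1)\\
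122&(119,60,60)&\mathtt b&X_{\mathtt b}=5k+62&3k&\mathtt{rb}\colon 60(2k+62)\\
123&(119,120,60)&\mathtt a&X_{\mathtt a}=5k+4&3k+59&\mathtt{ad}\colon 57(3k+59),\quad\mathtt{ra}\colon 60(2k-55)
\end{array}}
\]
In every row the parent of $\mathtt d$ is unique, and the first score is positive and strictly largest. The receiver of that link has a deficit at least equal to the link's capacity, so the link is used in full. This produces the next row. The period ends with $\bm\rho=(119,120,117)$, which is the state $(-1,0,0)$ of period $k+1$.

It remains to check the period $k=0$, which starts from the empty network. In phases $118$ and $119$ we have $X_{\mathtt d}=0$, so the choice of parent is irrelevant. Here $W_{\mathtt a}=X_{\mathtt a}$ equals $118$ and then $59$, so $\mathtt{ra}$ is activated twice and carries $60$ and then $59$ packets. Thus $\bm\rho=(119,0,0)$ in phase $120$, and the last four rows hold with $k=0$.

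By induction $R_{\mathtt d}(125k)=117k$ for all $k$. Hence $R_{\mathtt d}(T)/T\to117/125$. \qed

\subsection{Proof of Lemma \ref{crit}}\label{app-crit}
Let $b_k=A(F_k)+C|F_k|$. With probability 1,
\[
\sum_{k<K}b_k=R_\src(t_K)+Ct_K=(\lambda+C)t_K+o(t_K).
\]
Taking differences and using $t_{k+1}/t_k\to1$ gives $b_k=o(t_k)$. Therefore
\[
\sum_{k<K}b_k^2\le\Big(\max_{k<K}b_k\Big)\sum_{k<K}b_k=o(t_K^2).
\]
By Lemma \ref{drift}, $0\le L(t_K)\le2\sum_jS_j(K)+3n\sum_{k<K}b_k^2$, so $L(t_K)=o(t_K^2)$. By \eqref{path}, $R_j(t_K)/t_K\to\lambda$. Since $R_j$ is non-decreasing and $t_{k+1}/t_k\to1$, the limit holds along all times. \qed

\subsection{Proof of Theorem \ref{main} without a Second Moment}\label{app-mean}
We verify the hypothesis of Lemma \ref{crit} for $t_k=k$, using the truncation from Kolmogorov's proof of the strong law. Fix $j$, and for $t\ge1$ put
\[
w(t)=\min\{W_j(t)^+,(\lambda+1)t\},\qquad\eta(t)=\min\{A(t),t\}-\nu_j(t).
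\]
With probability 1 these equal $W_j(t)^+$ and $\xi_j(t)$ for all large $t$. The first claim holds because $W_j(t)^+\le R_\src(t)$. The second follows from the Borel--Cantelli lemma, since $\sum_{t\ge1}\mathbb P(A(t)>t)\le\lambda$.

Every integer $a\ge0$ satisfies $\sum_{t\ge1}\min\{a,t\}^2/t^2\le2a$. Hence $\sum_t\E\eta(t)^2/t^2\le2\lambda+2C^2$. The slots before $t$ determine $w(t)$ and are independent of $\eta(t)$. So the partial sums of
\[
\sum_{t\ge1}\frac{w(t)\,\big(\eta(t)-\E\eta(t)\big)}{t^2}
\]
form an $L^2$-bounded martingale, which converges w.p.~1. Kronecker's lemma says that convergence of $\sum_tx_t/t^2$ implies $\sum_{t<T}x_t=o(T^2)$. Since $w(t)\ge0$ and $\E\eta(t)\le0$, it follows that $\limsup_TT^{-2}\sum_{t<T}w(t)\eta(t)\le0$. The same then holds for $S_j(T)/T^2$. \qed

\subsection{Proof of Theorem \ref{slow}}\label{app-slow}
We use Birkhoff's theorem in the following form. The averages of a stationary integrable sequence converge w.p.~1 and in $L^1$. The limit has the same mean as the sequence, and it is constant if the sequence is ergodic.

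The update times satisfy $t_{k+1}-t_k\le\sqrt{t_k}$ for $k\ge1$, so $t_{k+1}/t_k\to1$. Fix $j$. Since $S_j(K)\le R_\src(t_K)\sum_{k<K}\xi_j(F_k)^+$, by Lemma \ref{crit} it suffices to show that
\[
Z=\limsup_{K\to\infty}\frac1{t_K}\sum_{k<K}\xi_j(F_k)^+
\]
is zero w.p.~1.

Let $h$ be a power of two, and let $Y_q=\big(\frac1h\sum_{qh\le t<(q+1)h}\xi_j(t)\big)^+$. This sequence is stationary and integrable. All but finitely many $t_k$ are multiples of $h$, and $(x+y)^+\le x^++y^+$. Therefore
\[
Z\le\lim_{Q\to\infty}\frac1Q\sum_{q<Q}Y_q,\qquad\text{and so}\qquad
\E Z\le\E\Big(\frac1h\sum_{t<h}\xi_j(t)\Big)^+ .
\]
Now let $h\to\infty$. The averages of $A(t)$ and of $\nu_j(t)$ converge in $L^1$ to $\lambda$ and $\bar\nu_j$. The right-hand side thus tends to $(\lambda-\bar\nu_j)^+=0$. As $Z\ge0$, we conclude that $Z=0$ w.p.~1. \qed

\end{document}
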